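\documentclass[a4paper,USenglish]{lipics-v2021}
\newcommand{\tO}{\tilde{O}}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}
\DeclareMathOperator{\Cand}{Cand}

\title{Near-Optimal Time-Space Tradeoffs for Orthogonal Colored Range Counting in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Colored Range Counting in Higher Dimensions}
\nolinenumbers
\hideLIPIcs

\begin{document}
\maketitle

\begin{abstract}
Given $n$ colored points in $\mathbb{R}^d$, an orthogonal colored range counting query asks how many different colors appear in an axis-parallel box. In the plane, query time $\tO(X)$ is known to be achievable with $\tO(n+(n/X)^2)$ space, where $\tO$ hides polylogarithmic factors. For $d\ge3$, the best tradeoffs have been $\tO(n^d/X^{d-1})$ and $\tO(n+(n/X)^{2d})$ space (SIAM J. Comput.~2008). We improve both by polynomial factors in every fixed dimension $d\ge 3$, and obtain:
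\begin{itemize}
\item $\tO((n/X)^d)$ space and $\tO(X)$ query time, for every $X\le n^{1-2/(2d-1)}$;
\item $\tO(n)$ space and $\tO(n^{1-2/(3d)})$ query time, instead of $\tO(n^{1-1/(2d)})$;
\item for dominance queries in $\mathbb{R}^4$, $\tO(n+(n/X)^2)$ space and $\tO(X)$ query time for every $X$, and thus near-linear space with $\tO(\sqrt n)$ query time.
\end{itemize}
We also prove, unconditionally, that $\tilde\Omega((n/X)^d)$ space is necessary for structures that answer a query by adding and subtracting precomputed counts in which each color takes part polylogarithmically many times. Our structures are of this kind, so the first and third results are optimal in this model up to polylogarithmic factors.
\end{abstract}

\section{Introduction}

In \emph{orthogonal colored range counting}, the input is a set $P$ of $n$ points in $\mathbb{R}^d$, each of which has a color. A query is an axis-parallel box, and its answer is the number of colors that have a point in the box. This is the geometric form of a \texttt{COUNT DISTINCT} query with range conditions on $d$ attributes.

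Without colors, range trees give near-linear space and polylogarithmic query time in every fixed dimension. With colors, the answers for two disjoint boxes do not determine the answer for their union, and already in the plane the known solutions pay a polynomial price in space or in time. The central question is how these two costs trade off. We study this question for every constant $d\ge2$. The notation $\tO$ and $\tilde\Omega$ hides powers of $\lg n$ whose exponents depend on $d$.

\subparagraph*{Previous Work.}
Gupta et al.~\cite{gjs} gave polylogarithmic query time with near-linear space on the line and near-quadratic space in the plane. Kaplan et al.~\cite{krsv} extended this to $\tO(n^d)$ space in $\mathbb{R}^d$, using the fact that a union of $f$ orthants in $\mathbb{R}^{2d}$ can be cut into $O(f^d)$ boxes. For the plane they also obtained $\tO(n+(n/X)^2)$ space with $\tO(X)$ query time, and they related the problem to Boolean matrix multiplication. Gao and He~\cite{gh} removed many of the logarithmic factors from this tradeoff. Both solutions reduce a planar query to a few intersection counts between two sets. Afshani and Nielsen~\cite{an} proved that such counts need $\tilde\Omega((n/X)^2)$ space in the semigroup model.

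For $d\ge3$, Kaplan et al.\ gave two tradeoffs with $\tO(X)$ query time. One treats the frequent colors individually and uses $\tO(n^d/X^{d-1})$ space. The other tabulates the answers on a grid and uses $\tO(n+(n/X)^{2d})$ space, so it reaches near-linear space at $X=n^{1-1/(2d)}$. Later work has addressed linear space~\cite{gv} and generalizations to trees~\cite{hk}, but to our knowledge these exponents have not been improved. At $d=2$, both tradeoffs are polynomially worse than the planar one. This suggests that the right bound might be $(n/X)^d$, which is the standard tradeoff for intersecting $d$ sets~\cite{gklp}.

\begin{table}[t]
\centering
\caption{\label{tab}Orthogonal colored range counting in $\mathbb{R}^d$, with polylogarithmic factors omitted. The upper part lists tradeoffs with a parameter $X\in[1,n]$. The lower part evaluates them for $d=3$.}
\begin{tabular}{l|l|l}
\hline
Source & Query Time & Space\\
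\hline
\cite{krsv} & $X$ & $n^d/X^{d-1}$\\
\cite{krsv} & $X$ & $n+(n/X)^{2d}$\\
Thm.~\ref{thm:main} & $X$ & $(n/X)^d+n^{3/2}/X^{1/2}$\\
Thm.~\ref{thm:inv} & $X$ & $n+(n/X)^d+(n^{5/2}/X^{3/2})^{d/(d+1)}$\\
Thm.~\ref{thm:lower} (lower bound, linear schemes) & $X$ & $(n/X)^d$\\
\hline\hline
\cite{krsv} & $n^{1/2}$ & $n^2$\\
Thm.~\ref{thm:main} & $n^{1/2}$ & $n^{3/2}$\\
\hline
\cite{krsv} & $n^{2/3}$ & $n^{5/3}$\\
Thm.~\ref{thm:inv} & $n^{2/3}$ & $n^{9/8}$\\
\hline
\cite{krsv} & $n^{5/6}$ & $n$\\
Thm.~\ref{thm:inv} & $n^{7/9}$ & $n$\\
\hline
\end{tabular}
\end{table}

\subparagraph*{Our Results.}
We work in the word RAM with $\Theta(\lg n)$-bit words. For any $X\in[1,n]$, we give three structures that are always correct and have $\tO(X)$ worst-case query time (see also Table~\ref{tab}):
\begin{itemize}
\item A deterministic structure of $\tO((n/X)^d+n^{3/2}/X^{1/2})$ words. The first term dominates whenever $X\le n^{1-2/(2d-1)}$. For $d=3$, this covers every space bound from $n^{6/5}$ to $n^3$.
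\item A structure of $\tO(n+(n/X)^d+(n^{5/2}/X^{3/2})^{d/(d+1)})$ words, built by a Las Vegas algorithm. It reaches near-linear space at $X=n^{1-2/(3d)}$.
\item A deterministic structure of $\tO(n+(n/X)^2)$ words for dominance queries in $\mathbb{R}^4$, of which planar rectangle queries are a special case. With near-linear space, its query time is $\tO(\sqrt n)$, where a grid gives $\tO(n^{3/4})$.
\end{itemize}

We complement these with an $\tilde\Omega((n/X)^d)$ space lower bound for \emph{linear schemes} of polylogarithmic multiplicity, defined in Section~\ref{sec:lower}. This model allows subtraction and contains our structures. Within it, the tradeoff is therefore determined up to polylogarithmic factors for all $X\le n^{1-2/(2d-1)}$. For larger $X$ a gap remains. Our space exceeds $n+(n/X)^d$ by a factor of at most $\tO(n^{1/(2d+2)})$, and for $d\ge3$ the best query exponent with near-linear space lies between $1-1/d$ and $1-2/(3d)$. We do not claim a lower bound for the unrestricted word RAM.

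To obtain the upper bounds, we write the answer as a sum over polylogarithmically many canonical cells. There is room to store a count for each cell to which more than $X$ colors contribute. The difficulty lies in the other cells, whose colors we must find without storing them. We show that a contribution is pinned down by $2d$ points, one for each side of the query, and we keep lists that test only one or two of these points. A query scans its short lists and looks up the rest of the answer. The main step is to prove that few cells need a lookup: such a cell can be reconstructed from one entry of each of a few long lists, \emph{even if these entries belong to different colors}.

Several ingredients are borrowed. Scanning short lists and tabulating the rest is the standard approach to set intersection~\cite{cp,krsv,gh}, and splitting by degree is used in tradeoffs for database joins~\cite{dhk}. The expansion into cells is the one behind sparse grids~\cite{bg}. Our reconstruction argument is related to the charging arguments that bound the complexity of a union of orthants~\cite{bsty,krsv}. The second structure uses function inversion~\cite{hellman,fn}, which Aronov et al.~\cite{acdi} applied to searching in implicit geometric sets.

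\section{Preliminaries}

\subparagraph*{Notation.}
We write $[k]$ for $\{1,\dots,k\}$ and $P_c$ for the set of points of color $c$. For vectors, $p\le q$ means that $p_j\le q_j$ for all $j$. Dictionaries are balanced search trees whose keys occupy $O(1)$ words.

\subparagraph*{Reducing Boxes to Dominance Queries.}
Let $D=2d$. As in~\cite{krsv}, we map a point $p$ to $(p_1,-p_1,\dots,p_d,-p_d)$ and a box $\prod_j[a_j,b_j]$ to $q=(b_1,-a_1,\dots,b_d,-a_d)$. The point is in the box if and only if its image is at most $q$. We then replace each coordinate value by the number of input points whose value in that coordinate is no larger. This preserves dominance, and takes $O(\lg n)$ time for a query. From now on, $P\subseteq[n]^D$ is a multiset, and the query $q$ consists of $D$ integers of $w=\lceil\lg(n+1)\rceil$ bits each.

Let $\phi_c(z)$ be $1$ if some $p\in P_c$ satisfies $p\le z$, and $0$ otherwise. The answer to the query is $\sum_c\phi_c(q)$. Note that $\phi_c(z)=0$ if a coordinate of $z$ is $0$. With one range tree per color~\cite{bentley}, we can evaluate any $\phi_c(z)$ in $\tO(1)$ time using $\tO(n)$ space in total.

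\subparagraph*{Cells and Mixed Differences.}
Let $s$ be a nonempty binary string of length $|s|\le w$, and let $s|m$ be its prefix of length $m$. We define $\hi(s)$ to be the $w$-bit integer formed by padding $s$ with zeros, and $\lo(s)$ to be the integer formed in the same way after deleting the last bit of $s$. Let $I(s)=(\lo(s),\hi(s)]$, which is empty when $s$ ends in $0$. We use two facts.
\begin{description}
\item[(F1)] Different strings of the same length have disjoint intervals. If $s<s'$ have the same length and both end in $1$, then $\hi(s)\le\lo(s')$.
\item[(F2)] The intervals of the nonempty prefixes of $s$ partition $(0,\hi(s)]$, and those of its nonempty proper prefixes partition $(0,\lo(s)]$.
\end{description}

A \emph{cell} is a tuple $x=(x_1,\dots,x_D)$ of such strings, and its \emph{shape} is $|x|=(|x_1|,\dots,|x_D|)\in[w]^D$. For a shape $\alpha\le|x|$, the \emph{truncation} $x|\alpha$ is the cell $(x_1|\alpha_1,\dots,x_D|\alpha_D)$. We regard $q$ as a cell of shape $(w,\dots,w)$. The \emph{mixed difference} of color $c$ at $x$ is
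\[
\mu_c(x)=\sum_{J\subseteq[D]}(-1)^{|J|}\,\phi_c(z^J),
\]
where $z^J_j=\lo(x_j)$ for $j\in J$ and $z^J_j=\hi(x_j)$ otherwise. It can be evaluated in $\tO(1)$ time. Summing over the prefixes of $q$ telescopes in each coordinate, so
\begin{equation}\label{eq:expand}
\phi_c(q)=\sum_{\ell\in[w]^D}\mu_c(q|\ell).
\end{equation}

\section{A Framework Based on Candidate Lists}\label{sec:framework}

Section~\ref{sec:overview} gives the query algorithm, which is shared by all our structures. Section~\ref{sec:lists} defines the lists that it scans, and Section~\ref{sec:count} bounds the size of the table that it consults.

\subsection{Overview of the Data Structure}\label{sec:overview}

Suppose that, for any cell $x$, we can produce in $\tO(X)$ time a set $\Cand(x)$ of \emph{candidate} colors that depends only on $x$. Call $x$ \emph{residual} if $\mu_c(x)\ne0$ for some $c\notin\Cand(x)$. For each residual cell, we store
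\[
R(x)=\sum_{c\notin\Cand(x)}\mu_c(x)
\]
in a dictionary. For all other cells this sum is $0$. By Equation~\ref{eq:expand}, the answer to $q$ is
\begin{equation}\label{eq:query}
\sum_{\ell\in[w]^D}\Big(R(q|\ell)+\sum_{c\in\Cand(q|\ell)}\mu_c(q|\ell)\Big),
\end{equation}
which we evaluate in $\tO(X)$ time. The algorithm is correct for every choice of candidates. Our task is to choose candidates that take little space to represent and leave few residual cells.

\subsection{Marked Cells and Candidate Lists}\label{sec:lists}

We say that color $c$ \emph{marks} a cell $a$ \emph{in direction $t$} if the set
\[
\{p\in P_c : p_k\in I(a_k)\text{ for all }k\ne t\}
\]
is nonempty and the smallest $t$-th coordinate of its points lies in $I(a_t)$.

\begin{lemma}\label{lem:marks}
Fix a color $c$, a direction $t$ and a shape, and consider the cells $a$ of this shape that $c$ marks in direction $t$.
\begin{enumerate}
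\item[(a)] There are at most $|P_c|$ such cells. For any $k$ and $s$, the number of them with $a_k=s$ is at most the number of points $p\in P_c$ with $p_k\in I(s)$.
\item[(b)] The strings $a_k$, $k\ne t$, determine $a_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
The box $\prod_kI(a_k)$ of each such cell contains a point of $P_c$, and these boxes are disjoint by (F1). This gives (a). For (b), the strings $a_k$, $k\ne t$, determine the minimum in the definition, and at most one interval $I(a_t)$ with the given length $|a_t|$ contains it.
\end{proof}

There are $\tO(1)$ directions and shapes, so there are $\tO(n)$ marks in all. We compute them by sorting and store them in dictionaries that support the lookup in (b). The next lemma explains their role.

\begin{lemma}\label{lem:witness}
Suppose that $\mu_c(x)\ne0$. For each $t\in[D]$ there is a shape $\lambda^t\le|x|$ with $\lambda^t_t=|x_t|$ such that $c$ marks $x|\lambda^t$ in direction $t$.

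Moreover, there are $z_k\in\{\lo(x_k),\hi(x_k)\}$, $k\ne t$, with the following property. If for each $k\ne t$ we impose either one of the constraints $p_k\le z_k$ and $p_k\in I(x_k|\lambda^t_k)$, then the minimum of $p_t$ over the points $p\in P_c$ satisfying the constraints exists and lies in $I(x_t)$.
\end{lemma}
\begin{proof}
Pair up the terms of $\mu_c(x)$ that differ only in the choice made for coordinate $t$. Some pair does not cancel. As $\phi_c$ is monotone, there are values $z_k$, $k\ne t$, at which $\phi_c$ is $0$ for $z_t=\lo(x_t)$ and $1$ for $z_t=\hi(x_t)$. Hence, among the points of $P_c$ with $p_k\le z_k$ for all $k\ne t$, a point $p^*$ with smallest $t$-th coordinate has $p^*_t\in I(x_t)$.

For each $k\neq t$, (F2) gives a length $\lambda^t_k\le|x_k|$ with $p^*_k\in I(x_k|\lambda^t_k)\subseteq(0,z_k]$. Replacing a constraint $p_k\le z_k$ by $p_k\in I(x_k|\lambda^t_k)$ can only remove points, and it keeps $p^*$. The minimum is therefore unchanged. Replacing all the constraints shows that $c$ marks $x|\lambda^t$.
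\end{proof}

For each pair $(c,x)$ with $\mu_c(x)\ne0$, we fix one choice of $\lambda=(\lambda^1,\dots,\lambda^D)$ and call it the \emph{type} of the pair. There are at most $w^{D^2}$ types. The type determines the shape of $x$, and $\lambda^t_k\le\lambda^k_k$ for all $t$ and $k$.

Now let $\Delta\ge1$ and $K\in[1,X]$ be parameters. A color $c$ is \emph{dense at $(t,s)$} if more than $\Delta$ points $p\in P_c$ have $p_t\in I(s)$. For the empty string $s$, we say that $c$ is dense at $(t,s)$ if $|P_c|>\Delta$. For fixed $t$ and fixed $|s|$, at most $n/\Delta$ pairs $(c,s)$ are dense. We define two kinds of lists.
\begin{itemize}
\item For $0\le m\le|a_t|$, the \emph{single list} $A(t,a,m)$ contains the colors that mark $a$ in direction $t$ and are dense at $(t,a_t|m)$.
\item For $i\ne t$ and cells $a,b$ such that $b_t$ is a prefix of $a_t$, the \emph{pair list} $B(t,a,i,b)$ contains the colors that mark $a$ in direction $t$, mark $b$ in direction $i$, and are \emph{not} dense at $(t,b_t)$.
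\end{itemize}
The single lists have total length $\tO(n)$. For the pair lists, fix $t$, $i$ and the shapes of $a$ and $b$. There are at most $n$ choices of $(c,a)$. Each fixes $b_t$, and then leaves at most $\Delta$ choices of $b$ by Lemma~\ref{lem:marks}(a). So the pair lists have total length $\tO(n\Delta)$.

A single list is \emph{short} if it has at most $X$ colors, and a pair list is \emph{short} if it has at most $K$ colors. Other lists are \emph{long}. The \emph{lists of $x$} are the $\tO(1)$ lists whose cells $a$ and $b$ are truncations of $x$. We define $\Cand(x)$ to be the union of the short lists of $x$, together with the fewer than $X$ colors that have more than $n/X$ points. The latter are included only to speed up preprocessing.

\subsection{Counting the Residual Cells}\label{sec:count}

Fix a type $\lambda$. A \emph{schedule} for $\lambda$ removes the indices in $U=[D]$ in a sequence of steps. In each step, the smallest remaining index $t$ is the \emph{pivot}.
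\begin{itemize}
\item If $U=\{t\}$, we set $m=0$ and remove $t$ in a \emph{single step}.
\item Otherwise, let $i\in U\setminus\{t\}$ maximize $\lambda^i_t$, with ties going to the smallest index, and set $m=\lambda^i_t$. We either remove $t$ in a \emph{single step}, or remove both $t$ and its \emph{partner} $i$ in a \emph{pair step}.
\end{itemize}
Each type has at most $2^D$ schedules.

Let $x$ be a cell of the shape determined by $\lambda$. A \emph{record of $x$} for a step with pivot $t$ consists of a color that marks $x|\lambda^t$ in direction $t$, together with the string $x_t|m$ for a single step, or the cell $x|\lambda^i$ for a pair step. In both cases the record contains $x_t|m$.

\begin{lemma}\label{lem:decode}
Given a type, a schedule, and one record of $x$ for each step, we can recover $x$ in $\tO(1)$ time. The records need not have the same color.
\end{lemma}
\begin{proof}
If $i$ is a partner, then $x_i$ appears in a record, because $\lambda^i_i=|x_i|$. We recover the strings of the pivots from the last step to the first. Consider the step with pivot $t$. By Lemma~\ref{lem:marks}(b), applied to the color in its record, it suffices to know $x_k|\lambda^t_k$ for every $k\ne t$.

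If $k$ is a partner, or the pivot of a later step, then we already know all of $x_k$. Otherwise $k$ is the pivot of an earlier step. The index $t$ was still in $U$ during that step, so the value $m$ of that step is at least $\lambda^t_k$. Its record contains $x_k|m$, and hence $x_k|\lambda^t_k$.
\end{proof}

\begin{lemma}\label{lem:residual}
The number of residual cells is $\tO\big((n/(\Delta X))^{2d}+(n/K)^d\big)$.
\end{lemma}
\begin{proof}
For a residual cell $x$, choose a color $c\notin\Cand(x)$ with $\mu_c(x)\ne0$, and let $\lambda$ be the type of $(c,x)$. Build a schedule as follows: whenever there is a choice, take a single step if $c$ is dense at $(t,x_t|m)$, and a pair step otherwise. Associate the list $A(t,x|\lambda^t,m)$ with a single step, and the list $B(t,x|\lambda^t,i,x|\lambda^i)$ with a pair step.

We claim that $c$ is in each of these lists. This follows from Lemma~\ref{lem:witness} and the rule just given, except for a last step with $U=\{t\}$. Since $D$ is even, such a step is preceded by another single step. Then $|P_c|>\Delta$, and the claim holds for the last step too. As $c\notin\Cand(x)$, all these lists are long.

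Now fix a type and a schedule with $s$ single steps and $r$ pair steps, so that $s+2r=2d$, and consider the residual cells $x$ assigned to them. Every color in the list of a step yields a different record of $x$ for that step. Thus $x$ has more than $X^sK^r$ sequences of records obtained from its lists. By Lemma~\ref{lem:decode}, no sequence belongs to two cells.

On the other hand, a record obtained in this way for a single step is a dense pair with a given coordinate and string length, and there are at most $n/\Delta$ of those. For a pair step it is a mark with a given direction and shape, and there are at most $n$ of those. The number of cells is therefore at most
\[
\Big(\frac{n}{\Delta X}\Big)^{s}\Big(\frac nK\Big)^{r}\le\max\Big\{\frac n{\Delta X},\sqrt{\frac nK}\Big\}^{2d}.
\]
We sum this bound over the $\tO(1)$ types and schedules.
\end{proof}

For our first tradeoff, we set $K=X$ and $\Delta=\sqrt{n/X}$, and store all nonempty lists, with their lengths, in dictionaries. Then $\Cand(x)$ can be produced in $\tO(X)$ time. The lists occupy $\tO(n\sqrt{n/X})$ words, and Lemma~\ref{lem:residual} leaves $\tO((n/X)^d)$ residual cells.

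To compute $R$, we process each color $c$ with $|P_c|\le n/X$. For each type, take the schedule consisting of $d$ pair steps. Decoding the at most $|P_c|^d$ sequences of marks of $c$ for its partners produces every cell $x$ for which $(c,x)$ has this type. After removing duplicates, we evaluate $\mu_c(x)$ and test whether $c\in\Cand(x)$ with $\tO(1)$ dictionary lookups. The total time is $\tO(\sum_c|P_c|^d)=\tO(n(n/X)^{d-1})$, which also covers building the lists. We conclude:

\begin{theorem}\label{thm:main}
Let $d\ge2$ be a constant and $X\in[1,n]$. Orthogonal colored range counting over $n$ points in $\mathbb{R}^d$ can be solved with $\tO((n/X)^d+n^{3/2}/X^{1/2})$ words of space and $\tO(X)$ query time, after $\tO(n^d/X^{d-1})$ deterministic preprocessing time. In particular, the space is $\tO((n/X)^d)$ for every $X\le n^{1-2/(2d-1)}$.
\end{theorem}

\section{Two Solutions That Reach Near-Linear Space}

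When $X$ is large, the pair lists dominate the space in Theorem~\ref{thm:main}. We first compress them in any dimension, at some cost in time. We then show that when $D=4$, they can be replaced by lists of near-linear total length.

\subsection{Achieving $\tO(n^{1-2/(3d)})$ Query Time}

We need to list all preimages of a value under an easily evaluated function. The method is that of Hellman~\cite{hellman} and Fiat and Naor~\cite{fn}, and the listing version has been studied by Dinur et al.~\cite{dgyz}. We claim no novelty for the next lemma, and include a proof of the exact form that we use.

\begin{lemma}\label{lem:invert}
Let $N$, $\sigma$ and $K$ be positive integers that are at most polynomial in $n$. Let $F$ be a function on $[N]$ whose values occupy $O(1)$ words and can be evaluated in $\tO(1)$ time. There is a structure of $\tO(1+N/\sigma+N\sigma/K)$ additional words that, given $y$, lists $F^{-1}(y)$ if $|F^{-1}(y)|\le K$ and otherwise reports that it is larger. A query takes $\tO(K\sigma^2)$ worst-case time, and the structure can be built in expected polynomial time.
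\end{lemma}
\begin{proof}
Store the at most $N/K$ values with more than $K$ preimages in a dictionary, and redefine $F$ on each of their preimages to be a new, unique value. Now every value has at most $K$ preimages. Let $H=\lceil N/K\rceil$, and let $\kappa$ be a large enough multiple of $\lceil\lg n\rceil$. If $H<8\kappa\sigma^2$, a query scans the whole domain.

Otherwise, pad the domain with elements of unique values, and arrange it in $H$ rows and $K$ columns. Shift each row cyclically by an independent random offset, and store the offsets. The number of preimages of a value in a column is a sum of independent indicators with mean at most $1$. By a Chernoff bound, with high probability all these numbers are less than $\kappa$. Each column thus defines a function $f$ on $[H]$ under which every value has fewer than $\kappa$ preimages. We invert each column separately.

A \emph{table} for $f$ uses a uniformly random function $g:[H]\to[H]$, stored explicitly, and a universal hash function $h$ with range $[H]$. The \emph{label} of $e\in[H]$ is $h(f(e))$, and its \emph{successor} is $g(h(f(e)))$. We choose $r=\lfloor H/(4\kappa\sigma^2)\rfloor$ independent random starts, and follow successors to form a \emph{chain} of $\sigma$ elements from each. We store each start under the label of the last element of its chain, keeping one start per label. Given $y$, we begin with the label $h(y)$ and advance for at most $\sigma$ steps, until we meet a stored label. We then regenerate that chain and output its elements $e$ with $f(e)=y$. This takes $\tO(\sigma)$ time. Call a chain \emph{clean} if its labels are distinct and occur on no other chain. Every preimage of $y$ that lies on a clean chain is found.

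Fix an element $e$, a chain $j$ and a position $s$. Draw $r\sigma$ independent uniform elements in advance, and reserve $\sigma$ of them for chain $j$. Generate chain $j$ first and then the others, revealing $g$ lazily: whenever a start or a new value of $g$ is needed, use the next reserved element for chain $j$, and the next unreserved one for the other chains. Condition on the $s$-th reserved element being $e$, which has probability $1/H$. Any two of the drawn elements have equal labels with probability at most $(\kappa-1)/H+1/H$. At most $r\sigma^2$ pairs involve a reserved element, so with probability at least $3/4$ none of these pairs has equal labels. In that case chain $j$ is clean and has $e$ in position $s$.

For different $(j,s)$, the events that chain $j$ is clean and has $e$ in position $s$ are disjoint. A table thus finds $e$ with probability at least $3r\sigma/(4H)=\Omega(1/(\kappa\sigma))$. With $O(\kappa\sigma\lg n)$ independent tables per column, all elements are found with high probability. We check this during preprocessing, and start again on failure.

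The analysis needs no independence between columns, so they can share the functions $g$ and $h$, which occupy $\tO(H\sigma)=\tO(N\sigma/K)$ words. Each column needs $\tO(\sigma r)=\tO(H/\sigma)$ words for its chains and $\tO(\sigma^2)$ time per query. Summing over the $K$ columns completes the proof.
\end{proof}

We apply Lemma~\ref{lem:invert} once for each choice of $t$, $i$ and the shapes of $a$ and $b$ in the pair lists. The domain is $[n]\times[\lfloor\Delta\rfloor]$. To evaluate $F(j,k)$, take the $j$-th mark $(c,a)$ with direction $t$ and the given shape. It determines $b_t$. If $c$ is not dense at $(t,b_t)$, let $b$ be the $k$-th cell with this string $b_t$ and the given shape that $c$ marks in direction $i$, and set $F(j,k)=(a,b)$. In all other cases, including when an index is out of range, $F(j,k)$ is a unique dummy value. Sorted arrays of marks and a dictionary of dense pairs support this evaluation in $\tO(1)$ time and $\tO(n)$ space. The preimages of $(a,b)$ correspond one-to-one to the colors of $B(t,a,i,b)$. So we can produce exactly the short pair lists of a cell in $\tO(K\sigma^2)$ time, without storing them.

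Write $L=n/X$, and suppose first that $n^{2/(3d)}\le L\le n^{2/(2d-1)}$. Set
\[
Y=\big(n/L^{d-1/2}\big)^{1/(d+1)},\qquad \Delta=\sqrt{L/Y},\qquad \sigma=\lfloor\sqrt Y\rfloor,\qquad K=\lfloor X/Y\rfloor .
\]
The bounds on $L$ give $1\le Y\le\sqrt L\le X$, so these parameters are valid, and the query time is $\tO(X+K\sigma^2)=\tO(X)$. The structures of Lemma~\ref{lem:invert} occupy
\[
\tO(n\Delta/\sigma+n\Delta\sigma/K)=\tO(n\sqrt L/Y+L^{3/2}Y)
\]
words, and Lemma~\ref{lem:residual} leaves $\tO((LY)^d)$ residual cells. Our choice of $Y$ makes $n\sqrt L/Y=(LY)^d=(nL^{3/2})^{d/(d+1)}$, and this quantity is at least $n$ and at least $L^{3/2}Y$.

For larger $L$ we use Theorem~\ref{thm:main}. For smaller $L$ we use the structure for $L=n^{2/(3d)}$, which has near-linear size. This proves:

\begin{theorem}\label{thm:inv}
Let $d\ge2$ be a constant and $X\in[1,n]$. Orthogonal colored range counting over $n$ points in $\mathbb{R}^d$ can be solved with $\tO\big(n+(n/X)^d+(n^{5/2}/X^{3/2})^{d/(d+1)}\big)$ words of space and $\tO(X)$ worst-case query time, after expected polynomial preprocessing time. In particular, $\tO(n)$ words suffice for $\tO(n^{1-2/(3d)})$ query time.
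\end{theorem}

\subsection{Achieving $\tO(\sqrt n)$ Query Time for 4D Dominance}

We now consider dominance queries over an arbitrary colored point set in $\mathbb{R}^4$, so $D=4$. Fix a type $\lambda$, and let $W$ be the set of pairs $(c,x)$ of this type. For $i\ne j$, let
\[
W_{ij}=\{(c,\,x|\lambda^i,\,x|\lambda^j):(c,x)\in W\}.
\]
We call $\{i,j\}$ \emph{cheap} if $|W_{ij}|\le2n$.

For each $t$, order the three indices $i\ne t$ by decreasing $\lambda^i_t$, breaking ties arbitrarily, and write $i\succ_tj$ if $i$ comes before $j$. We will repeatedly use two consequences of Lemma~\ref{lem:marks}. For each $i$, the pair $(c,x|\lambda^i)$ takes at most $n$ values on $W$. Also, $c$ and the prefixes $x_k|\lambda^j_k$, $k\ne j$, determine $x_j$.

\begin{lemma}\label{lem:cheap}
Let $\{i,j,k,l\}=[4]$. If $j\succ_il$ and $i\succ_jl$, then $\{i,j\}$ is cheap.
\end{lemma}
\begin{proof}
Let $u_k$ be the longer of $x_k|\lambda^i_k$ and $x_k|\lambda^j_k$, and define $u_l$ in the same way. Given $c$, $u_k$ and $u_l$, each of $x_i$ and $x_j$ determines the other. So a triple in $W_{ij}$ is determined by $c$, $u_k$, $u_l$ and either one of its two cells. If one of these cells contains both $u_k$ and $u_l$, then $|W_{ij}|\le n$. Assume therefore that one contains $u_k$ and the other contains $u_l$. By hypothesis, both cells contain $v_i=x_i|\lambda^l_i$ and $v_j=x_j|\lambda^l_j$.

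Fix $c$, $v_i$ and $v_j$, and let $Z$ be the set of pairs $(u_k,u_l)$ that occur with them in $W$. The function
\[
G(z)=\min\{p_l: p\in P_c,\ p_i\in I(v_i),\ p_j\in I(v_j),\ p_k\le z\}
\]
is nonincreasing, where $\min\emptyset=\infty$. By Lemma~\ref{lem:witness}, each cell $x$ under consideration has all its strings ending in $1$, and satisfies $G(z)\in I(x_l)$ for some $z\in\{\lo(x_k),\hi(x_k)\}$. By (F1), $x_k<x'_k$ then implies $x_l\ge x'_l$. Hence no pair in $Z$ is strictly larger than another in both components.

It follows that each $(u_k,u_l)\in Z$ has the smallest $u_l$ among the pairs with its $u_k$, or the largest $u_k$ among the pairs with its $u_l$. Triples of the first kind are determined by $c$ and the cell that contains $u_k$. Triples of the second kind are determined by $c$ and the cell that contains $u_l$. There are at most $n$ of each kind.
\end{proof}

\begin{lemma}\label{lem:match}
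For every type, $[4]$ can be partitioned into two cheap pairs.
\end{lemma}
\begin{proof}
Let $\pi(t)$ be the first index in the order $\succ_t$. Suppose that $\pi(j)=\pi(k)=i$ for some $j\ne k$, and let $l$ be the fourth index. Then $(c,x|\lambda^i)$ determines $x_l$, and after that $x_j$ and $x_k$. Thus $|W|\le n$, and every pair is cheap.

Otherwise $\pi$ is a permutation without fixed points. If it consists of two transpositions, Lemma~\ref{lem:cheap} applies to both. If not, we rename the indices so that $\pi(t)=t+1$ modulo $4$.

If no index $t$ is last in the order $\succ_{t+1}$, then Lemma~\ref{lem:cheap} applies to each pair $\{t,t+1\}$, with $l$ the last index in that order. In particular, $\{1,2\}$ and $\{3,4\}$ are cheap. In the remaining case, we may assume by symmetry that $3$ is last in $\succ_4$. Since $\pi(1)=2$ and $2\succ_43$, the pair $(c,x|\lambda^2)$ determines $x_3$, then $x_4$, and then $x_1$. Again $|W|\le n$.
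\end{proof}

For each type and each of its two cheap pairs $\{i,j\}$, we group the colors in $W_{ij}$ into lists with keys $(x|\lambda^i,x|\lambda^j)$. These lists have total length $\tO(n)$. We let $\Cand(x)$ be the union of those lists of at most $X$ colors whose keys are obtained from $x$ in this way. For a residual cell, there is a type for which both lists have more than $X$ colors. Each cheap pair has at most $2n/X$ such lists, and the two keys together contain all four strings of $x$. So there are $\tO((n/X)^2)$ residual cells, and Section~\ref{sec:overview} gives:

\begin{theorem}\label{thm:4d}
Let $X\in[1,n]$. Colored dominance counting over $n$ points in $\mathbb{R}^4$ can be solved with $\tO(n+(n/X)^2)$ words of space and $\tO(X)$ query time, after deterministic polynomial preprocessing time. In particular, $\tO(n)$ words suffice for $\tO(\sqrt n)$ query time.
\end{theorem}

\section{A Lower Bound for Linear Schemes}\label{sec:lower}

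For a box $Q$, let $\chi_Q$ be the $0/1$ vector, indexed by colors, that indicates which colors appear in $Q$. A \emph{linear scheme} of \emph{size} $S$, \emph{cost} $T$ and \emph{multiplicity} $M$ is a set of $S$ real vectors such that every $\chi_Q$ can be written as
\[
\chi_Q=v_1+\dots+v_T,\qquad\text{with }\sum_{j=1}^T|v_j(c)|\le M\text{ for every color }c,
\]
where each $v_j$ is a real multiple of a vector in the set. Storing the coordinate sum of each vector lets us answer a query from $T$ stored numbers. The vectors may depend arbitrarily on the input, and finding the right ones is free. Semigroup structures that count each color exactly once have multiplicity $1$, and a larger $M$ permits inclusion-exclusion.

Equation~\ref{eq:query} shows that each of our structures is a linear scheme of cost $\tO(X)$ and multiplicity at most $(2w)^D$. Its vectors are the unit vectors and, for each residual cell $x$, the vector whose entry $c$ is $\mu_c(x)$ if $c\notin\Cand(x)$ and $0$ otherwise.

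The hard input extends the two-staircase construction of Kaplan et al.~\cite{krsv}. Let $A_{j,i}$, for $j\in[d]$ and $i\in[m]$, be sets of colors. For each $c\in A_{j,i}$, create a point of color $c$ whose $j$-th coordinate is $i$, whose $(j+1)$-st coordinate is $i-m-1$, and whose other coordinates are $0$. Coordinates are numbered cyclically. For $q=(i_1,\dots,i_d)\in[m]^d$, the box $\prod_j[i_{j-1}-m-1,\ i_j]$ contains the points of $A_{j,i}$ if and only if $i\le i_j$ and $i\ge i_j$. Its colors are thus exactly $\bigcup_jA_{j,i_j}$. We write $\chi_q$ for its vector.

\begin{theorem}\label{thm:lower}
Let $d\ge2$ be a constant, and let $n\ge2$ and $T,M\ge1$. There is a set of at most $n$ colored points in $\mathbb{R}^d$ on which every linear scheme of cost $T$ and multiplicity $M$ has size
\[
\Omega\Big(\Big(\frac{n}{T\,M^6\lg^2n}\Big)^{d}\Big).
\]
\end{theorem}
\begin{proof}
Set
\[
\delta=2^{-d-1},\quad \varepsilon=\frac{\delta}{4M},\quad k=\Big\lceil\frac{32\ln n}{\varepsilon^2}\Big\rceil,\quad u=\Big\lceil\frac{3dkT}{\varepsilon^2}\Big\rceil,\quad m=\Big\lfloor\frac n{du}\Big\rfloor .
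\]
If $m=0$, the claimed bound is $O(1)$ and a single point suffices. Otherwise, use the colors $[u]$, choose independent uniform signs $r_{j,i}(c)\in\{-1,1\}$, and let $A_{j,i}=\{c:r_{j,i}(c)=-1\}$. The construction above has at most $dmu\le n$ points. For $q=(i_1,\dots,i_d)$, define $s_q(c)=\prod_jr_{j,i_j}(c)$.

Call a sequence $q_1,\dots,q_k$ of queries \emph{fresh} if each query has, in some position, an index that no earlier query has in that position. We first show that the random signs can be chosen so that two properties hold.
\begin{enumerate}
\item[(i)] For every $q$, we have $|\langle\chi_q,s_q\rangle|\ge\delta u$.
\item[(ii)] For every fresh sequence and every signed sum $V=\pm s_{q_1}\pm\dots\pm s_{q_k}$, fewer than $dk$ colors satisfy $|V(c)|\ge\varepsilon k/2$.
\end{enumerate}
The sign $s_q(c)$ has mean $0$, and $\chi_q(c)=0$ exactly when all $d$ of its factors are $1$. So $\chi_q(c)s_q(c)$ has mean $-2\delta$. By Hoeffding's inequality, (i) fails with probability at most $m^de^{-\delta^2u/2}\le1/4$.

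For a fresh sequence, the values $s_{q_1}(c),\dots,s_{q_k}(c)$ are independent uniform signs. Each color therefore has $|V(c)|\ge\varepsilon k/2$ with probability at most $2e^{-\varepsilon^2k/8}\le n^{-3}$, independently of the other colors. At least $dk$ colors do so with probability at most $u^{dk}n^{-3dk}\le n^{-2dk}$. There are at most $(2m^d)^k\le n^{dk}$ signed sums, so (ii) fails with probability at most $1/4$. Fix signs that satisfy both properties.

Say that a nonzero vector $g$ \emph{serves} $q$ if
\[
|\langle g,s_q\rangle|\ge\varepsilon\|g\|_1\qquad\text{and}\qquad\|g\|_1\ge\frac{\varepsilon u}{T}\|g\|_\infty .
\]
These conditions are unchanged by scaling $g$. We claim that every query is served by a vector of the scheme. Write $\chi_q=v_1+\dots+v_T$, so that $\|v_j\|_\infty\le M$ and $\sum_j\|v_j\|_1\le Mu$. The terms with $|\langle v_j,s_q\rangle|<\varepsilon\|v_j\|_1$ contribute at most $\varepsilon Mu=\delta u/4$ to $|\langle\chi_q,s_q\rangle|$. The terms with $\|v_j\|_1<\delta u/(4T)$ also contribute at most $\delta u/4$. By (i), some term is of neither kind. It satisfies $\|v_j\|_1\ge\varepsilon Mu/T\ge(\varepsilon u/T)\|v_j\|_\infty$, so it serves $q$.

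Next, suppose that one vector $g$ serves more than $(k-1)^d$ queries. Any $k-1$ queries use at most $k-1$ indices in each position, so we can greedily choose a fresh sequence $q_1,\dots,q_k$ among those served. Choose the signs in $V$ so that all terms of $\langle g,V\rangle$ are positive. By (ii),
\[
\varepsilon k\|g\|_1\le\langle g,V\rangle\le\frac{\varepsilon k}{2}\|g\|_1+dk^2\|g\|_\infty .
\]
This gives $\|g\|_1\le(2dk/\varepsilon)\|g\|_\infty$, which contradicts $\varepsilon u/T\ge3dk/\varepsilon$.

The scheme thus has at least $(m/k)^d$ vectors. The theorem follows from $k=O(M^2\lg n)$ and $u=O(TM^4\lg n)$.
\end{proof}

Taking $T=\tO(X)$ and $M=\tO(1)$, and recalling that planar rectangle queries reduce to 4D dominance queries, we obtain:

\begin{corollary}
Among linear schemes of polylogarithmic multiplicity and cost $\tO(X)$, the worst-case size is $(n/X)^d$, up to polylogarithmic factors, for boxes in $\mathbb{R}^d$ and every $X\le n^{1-2/(2d-1)}$. For dominance queries in $\mathbb{R}^4$ it is $(n/X)^2$, up to polylogarithmic factors, for every $X\le\sqrt n$.
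\end{corollary}

The construction before Theorem~\ref{thm:lower} works for any family of sets. After adding an empty set in each position, inclusion-exclusion turns $2^d$ union sizes into an intersection size. So any word RAM structure that beats $(n/X)^d$ polynomially would also beat the standard tradeoff for $d$-set disjointness~\cite{gklp}. We do not regard this as an impossibility result. For $d=2$ and few colors, the recent algebraic data structure of Alman and Vassilevska Williams~\cite{avw} answers the $m^2$ queries of this construction with polynomially less space than a full table and polynomially less time than a scan of the colors.

\end{document}
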